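# Pareto Boundary of the Two-User MIMO Interference Channel to Within a Constant Gap per Antenna

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two multi-antenna links share a frequency band, and each receiver treats the other link as noise. For single-antenna receivers, the Pareto optimal strategies are described by a few real numbers. For multi-antenna MMSE receivers and several streams per link, the Pareto boundary has remained unknown. We determine it to within $7N$ bits per link for all channel matrices and all powers, where $N$ is the largest number of antennas at a terminal. Up to this gap, the rate region is a union of explicit pentagons. Its points are reached by beams that combine at most two singular vectors of the transmitter's own cross channel, selected by two real parameters and $6N$ bits. We also give a randomized polynomial-time algorithm that maximizes any weighted sum rate to within $O(N)$ bits, even against strategies that use time sharing, symbol extension and improper signals. The order of this gap cannot be improved: reaching a gap of $cN$ is NP-hard for some $c>0$. For three links, reaching any gap polynomial in $N$ is NP-hard.

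## I. Introduction

In a wireless network with linear transceivers, each transmitter trades the rate of its own link against the interference it causes. The efficient trade-offs form the Pareto boundary of the rate region. A designer needs a description of the strategies on this boundary and a way to find them. Both are difficult because the rates are not concave in the transmit covariance matrices.

The multiple-input single-output (MISO) interference channel is well understood. For two links, efficient beams combine maximum ratio transmission and zero forcing [2]. Parametrizations for more links are given in [3], [4]. Mochaourab and Jorswieck [1] treat $T$ transmitters and $K$ receivers through the power gain region of each transmitter. They need $T(K-1)$ real parameters, and each transmitter forms its beam from its outgoing channels alone. They also point out where the method stops: a minimum mean square error (MMSE) receiver couples the gain regions of different transmitters [1, Sec. VI].

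Later work on the multiple-input multiple-output (MIMO) channel has not removed this obstacle, even for two links. In [5], each receiver has a single effective antenna. In [6], single-stream transmission is optimized by an alternating method. In [7], efficient covariance matrices are confined to a subspace, which leaves a nonconvex problem on a manifold. The weighted MMSE algorithm [8] finds stationary points, and branch and bound [9] has no polynomial running time guarantee. With many links the problem is NP-hard [10], [11], although convex special cases exist [12].

Constant-gap results are known for the capacity region of two links [13], [14]. They rely on decoding interference and do not describe linear transceivers. When interference is treated as noise, the high-SNR region of single-antenna networks is a union of polyhedra [15]. For MIMO links, [16] and [17] give high-SNR results for generic matrices with one strength per link. These are the closest results that we know, and our region reduces to that of [15] for $N=1$.

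The contributions are as follows.

- We measure the conflict on one cross link by an explicit function of its singular values (Section III). No covariance matrix avoids this cost (Lemma 1), and beams with at most two nonzero coordinates attain it (Lemma 2).
- We characterize the whole rate region, without convexification, to within $7N$ bits per link (Theorem 1). As in [1], each transmitter needs only local channel information and the parameters.
- We compute the boundary of the time-sharing region in polynomial time to within $O(N)$ bits (Theorem 2), and show that this order is optimal (Theorem 3).
- The characterization extends to cyclic networks of any size (Corollary 2). Efficient computation does not extend to three fully connected links (Theorem 4).

The algorithm is an approximate form of valuated matroid intersection [18]. Its analysis uses an inequality of Anari and Oveis Gharan [19]; see also [20]. Random evaluation of determinants goes back to [21] and is used for subdeterminant maximization in [22]. The hardness proofs adapt a construction from [23] and the three-user alignment of [24].

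*Notations:* Logarithms have base 2. We write $[N]=\{1,\dots,N\}$, $\bar k=3-k$ and $(x)^+=\max\{x,0\}$. The $i$th unit vector is $e_i$. The submatrix of $X$ with rows $U$ and columns $T$ is $X_{U,T}$, and $X_T=X_{T,T}$. An empty determinant equals one. For a real vector $u$, we put $u(T)=\sum_{i\in T}u_i$ and $2^u=\operatorname{diag}(2^{u_i})$.

## II. System and Channel Model

Transmitter $k\in\{1,2\}$ serves receiver $k$ under a total power constraint. The noise is white with unit variance, and the four channel matrices are arbitrary. After padding with zeros and rescaling, all matrices are $N\times N$ and the constraint on the transmit covariance matrix reads $\operatorname{tr}Q_k\le N$.

The singular value decomposition of the cross channel from transmitter $k$ fixes a basis at transmitter $k$ and a basis at receiver $\bar k$. In these bases,

$$
y_k=A_kx_k+\Sigma_{\bar k}x_{\bar k}+n_k,\qquad \Sigma_k=\operatorname{diag}(\sigma_{k,1},\dots,\sigma_{k,N})\succeq0 ,
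$$

where $A_1$ and $A_2$ are arbitrary. We call the coordinates *modes*.

### A. Performance Measure

With Gaussian codebooks and MMSE receivers, link $k$ has the rate

$$
R_k=\log\det\!\big(I+\Psi_k^{-1}A_kQ_kA_k^H\big),\qquad \Psi_k=I+\Sigma_{\bar k}Q_{\bar k}\Sigma_{\bar k}. \tag{1}
$$

The number of streams is not restricted. The *rate region* is the set of pairs $(R_1,R_2)$ given by feasible $(Q_1,Q_2)$.

An *extended strategy* uses arbitrary Gaussian inputs, possibly improper, over any number of consecutive symbols. Its power and rates are averaged per symbol, and interference is still treated as noise. Time sharing with power control is a special case.

### B. Example Setting

Let $N=2$, $P>1$ and $0\le\beta\le1$, with

$$
A_1=A_2=\operatorname{diag}(\sqrt P,0),\qquad \Sigma_1=\Sigma_2=\operatorname{diag}(\sqrt P,P^{\beta/2}).
$$

Only mode 1 reaches the intended receiver. Diagonal covariance matrices therefore give a sum rate of at most $\log P+O(1)$. Section IV-A shows that this can be far from optimal.

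## III. Cost of a Cross Link

This section concerns one transmitter and the receiver it disturbs, so the index $k$ is dropped. Suppose that the transmitter wants to use the modes $T\subseteq[N]$ and that this receiver wants to keep the modes $U\subseteq[N]$. Let $I_s=\{i:\log\sigma_i^2>s\}$.

**Definition 1.** The *cost* of $(T,U)$ is

$$
\Delta(T,U)=\int_0^\infty\big(|T\cap I_s|+|U\cap I_s|-|I_s|\big)^+\,ds. \tag{2}
$$

At signal level $s$, the cross channel has $|I_s|$ dimensions. The integrand counts how many more than this the two terminals claim together. Every covariance matrix pays the cost, through weak transmission on $T$ or through interference on $U$.

**Lemma 1.** Let $Q\succeq0$, $\operatorname{tr}Q\le N$ and $\Psi=I+\Sigma Q\Sigma$. For all $T,U\subseteq[N]$,

$$
\log\det Q_T+\log\det(\Psi^{-1})_U\le N-\Delta(T,U).
$$

*Proof:* See Appendix A.

We now construct beams that pay only this cost. List the *conflicting* modes $i\in T\cap U$ in order of decreasing gain. In the same order, list the *spare* modes $j\notin T\cup U$ with $\sigma_j>1$. Pair the $r$th conflicting mode with the $r$th spare mode for as long as both exist. Put

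$$
\delta_i=\begin{cases}
(\log\sigma_i^2-\log\sigma_j^2)^+ & \text{if } i \text{ is paired with } j,\\
(\log\sigma_i^2)^+ & \text{if } i \text{ is conflicting and unpaired},\\
0&\text{otherwise.}
\end{cases}
$$

Choose $\tau\in[0,1]$ and a phase $z_i\in\{\pm1,\pm\sqrt{-1}\}$ for each pair. With $\rho_i=\min\{1,\sqrt{\sigma_i/\sigma_j}\}$, define the beams and receive filters

$$
v_i=2^{-\tau\delta_i/2}e_i+z_i\rho_ie_j\quad(i\in T),\qquad
f_i=2^{-(1-\tau)\delta_i/2}e_i-z_i\rho_ie_j\quad(i\in U). \tag{3}
$$

The terms with $e_j$ are present only if $i$ is paired with $j$. Let $V$ and $F$ be the matrices with these columns.

**Lemma 2.** The construction satisfies $\sum_i\delta_i=\Delta(T,U)$, $\operatorname{tr}VV^H\le N$ and $F^H(I+\Sigma VV^H\Sigma)F\preceq2I$.

*Proof:* See Appendix B.

A paired beam sends a second copy of its signal on a spare mode, which lets the other receiver cancel the first copy. The parameter $\tau$ divides the remaining cost between the two terminals.

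## IV. Pareto Boundary Characterization

For each link $k$, choose transmit modes $T_k$ and receive modes $U_k$ with $|T_k|=|U_k|$, and a number $\tau_k\in[0,1]$. Let $\Delta_k=\Delta(T_k,U_{\bar k})$ be the cost for $\Sigma_k$, and define

$$
a_k=\log\big|\det (A_k)_{U_k,T_k}\big|^2,\qquad
r_k=a_k-\tau_k\Delta_k-(1-\tau_{\bar k})\Delta_{\bar k}. \tag{4}
$$

**Theorem 1.** The following hold for all channel matrices.

1. For every choice of $(T_k,U_k,\tau_k)_{k=1,2}$, there are phases for which the covariance matrices $Q_k=V_kV_k^H$ from (3) achieve $R_k\ge r_k-2N$ for both links.
2. For every feasible $(Q_1,Q_2)$, there is a choice of $(T_k,U_k,\tau_k)_{k=1,2}$ with $R_k\le r_k+5N$ for both links.

Hence the beams (3) reach every Pareto optimal point to within $7N$ bits per link.

*Proof:* See Appendix C.

Varying $\tau_1$ and $\tau_2$ shows that the rate region is, up to this gap, the union over all mode sets of the pentagons

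$$
R_1\le a_1,\qquad R_2\le a_2,\qquad R_1+R_2\le a_1+a_2-\Delta_1-\Delta_2. \tag{5}
$$

The parametrization has two real numbers, as many as [1] needs for two MISO links. The mode sets take $4N$ bits and the phases at most $2N$ bits, at any SNR. Given its parameters, a transmitter forms its beams from its own cross channel. As in [1], choosing the parameters requires coordination.

### A. Example Revisited

Take $T_k=U_k=\{1\}$ in Section II-B. Then $a_k=\log P$ and $\Delta_k=(1-\beta)\log P$. Every other choice with finite $a_1$ and $a_2$ switches off a link. The maximum sum rate is therefore $\max\{1,2\beta\}\log P+O(1)$. For $\beta>1/2$, a transmitter gains by spending power on a mode that its own receiver cannot hear.

## V. Computing the Pareto Boundary

Fix weights $\mu_1,\mu_2\ge0$ with $\mu_1+\mu_2=1$, and let $\mu_0=\min\{\mu_1,\mu_2\}$. Maximizing $\mu_1r_1+\mu_2r_2$ over $\tau_1,\tau_2$ assigns all costs to the link of smaller weight. The result is

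$$
J=\mu_1a_1+\mu_2a_2-\mu_0(\Delta_1+\Delta_2). \tag{6}
$$

There are exponentially many mode sets, so we optimize (6) by relaxation and rounding. Complexity statements refer to rational input data in binary.

### A. A Polynomial-Time Algorithm

For $L\succ0$ of order $n$ and $x\in[0,1]^n$, define the concave function

$$
G_L(x)=\inf_{y\in\mathbb R^n}\big\{\log\det(I+2^{-y}L)+x^Ty\big\}. \tag{7}
$$

Since $\det(I+2^{-y}L)=\sum_S2^{-y(S)}\det L_S$, maximum entropy duality gives

$$
G_L(x)=\max_S\big\{\mathbb E\log\det L_S+H(S)\big\}. \tag{8}
$$

The maximum is over random subsets $S\subseteq[n]$ with $\Pr(e\in S)=x_e$, and the entropy satisfies $0\le H(S)\le n$.

For a small $\eta>0$, let $\Gamma_k=\eta I+[A_k\ \ I]^H[A_k\ \ I]$. Its first $N$ indices stand for used transmit modes, and its last $N$ indices for discarded receive modes. The relaxation is the concave program

$$
\Phi=\max_{t_k,b_k\in[0,1]^N}\ \sum_k\mu_kG_{\Gamma_k}(t_k,b_k)-\mu_0\sum_k\widetilde\Delta_k(t_k,b_{\bar k}), \tag{9}
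$$

where $\widetilde\Delta_k(t,b)=\int_0^\infty\big(t(I_s)-b(I_s)\big)^+ds$ and $I_s$ refers to $\Sigma_k$. At the indicator vectors of $T$ and $U^c$, this integral equals (2).

Two log-determinants can be rounded simultaneously, with a loss that does not depend on the size of their entries.

**Lemma 3.** Let $L_1,L_2$ be Hermitian of order $n$ with eigenvalues in $[1/\ell,\ell]$, let $c\in\mathbb R^n$, and let $w\in[0,1]^n$. A randomized algorithm finds, with probability at least $1/2$, a set $S$ with

$$
\sum_k\mu_k\log\det(L_k)_S-c(S)\ \ge\ \sum_k\mu_kG_{L_k}(w)-c^Tw-4n-4 .
$$

Its running time is polynomial in the input length, $\log\ell$ and $\|c\|_\infty$.

*Proof:* See Appendix D.

**Theorem 2.** Given the channels and the weights, a randomized polynomial-time algorithm returns feasible $Q_1,Q_2$. With probability at least $1/2$, their weighted sum rate is at most $26N+8$ bits below that of every extended strategy.

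*Proof:* See Appendix E.

Repetition makes the failure probability exponentially small. The output uses a single symbol and proper signals, so symbol extension and improper signaling gain only $O(N)$ bits over time sharing.

**Corollary 1.** In randomized polynomial time, one can compute a list of covariance pairs such that time sharing among them reaches the rates of every extended strategy to within $26N+9$ bits per link.

*Proof:* All rates are at most the polynomially bounded integer $\Lambda$ of Appendix E. Apply Theorem 2 for $\mu_1=0,1/\Lambda,\dots,1$. Passing to the nearest grid point changes any weighted sum rate by at most $1/2$. The claim follows from the separating hyperplane theorem. ∎

### B. The Order of the Gap Is Optimal

**Theorem 3.** There is a constant $c>0$ such that approximating the maximum of $\frac23R_1+\frac13R_2$ over the rate region to within $cN$ bits is NP-hard. This holds even if one cross channel is zero.

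*Proof:* See Appendix F.

Thus, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the smallest gap attainable in polynomial time is $\Theta(N)$.

## VI. Extension to More Links

Consider $K$ links in which transmitter $k$ is heard only by receivers $k$ and $k+1$, with indices modulo $K$. Every terminal again has one cross channel, so all cross channels can be diagonalized at once.

**Corollary 2.** Theorem 1 holds for this network, with the same gaps, when $\Delta_k=\Delta(T_k,U_{k+1})$ and $r_k=a_k-\tau_k\Delta_k-(1-\tau_{k-1})\Delta_{k-1}$.

*Proof:* Appendix C treats each cross link separately and uses only that each phase affects two links. It applies with these indices. ∎

When a receiver hears two interferers, interference alignment becomes possible, and the complexity changes.

**Theorem 4.** For every polynomial $g$, it is NP-hard to approximate the maximum sum rate of the three-user MIMO interference channel, with interference treated as noise, to within $g(N)$ bits.

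*Proof:* See Appendix G.

## VII. Conclusions

The coupling created by MMSE receivers is captured, to within $7N$ bits, by one minor of each direct channel and one explicit cost for each cross channel. This gives a low-dimensional description of the two-user MIMO Pareto boundary for arbitrary matrices. It also gives a polynomial-time algorithm whose gap has the optimal order.

The constants are large and have not been optimized, so the results are most informative at high rates. Theorem 1 covers the nonconvex rate region, whereas the algorithm covers its convex hull. The hard instances in Theorems 3 and 4 use exponentially large channel gains.

## Appendix A: Proof of Lemma 1

By continuity, assume that all $\sigma_i>0$, and put $\lambda_i=\log\sigma_i^2$. Let $\Omega\subseteq[0,\infty)$ be the set on which the integrand of (2) is positive. Let $\lambda_i'$ be the length of $\Omega\cap(-\infty,\lambda_i)$, and let $\lambda''=\lambda-\lambda'$. Then

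$$
\Delta(T,U)=\int_\Omega\big(|T\cap I_s|-|U^c\cap I_s|\big)ds=\lambda'(T)-\lambda'(U^c). \tag{10}
$$

Both $\lambda_i'$ and $\lambda_i''$ are nondecreasing functions of $\lambda_i$. Moreover, $\lambda_i'\ge0$ and $\lambda_i'\lambda_i''\ge0$.

Define $X(u)=2^{u/2}Q\,2^{u/2}$ and $h(u)=\log\det(I+X(u))$. The Hessian of $h$ equals $\ln2$ times $\operatorname{diag}(Z_{ii})-[\,|Z_{ij}|^2\,]$, where $Z=X(I+X)^{-1}$ satisfies $0\preceq Z\preceq I$. The mixed derivative of $h$ in the directions $\lambda'$ and $\lambda''$ is therefore $\ln 2$ times

$$
\sum_i\lambda_i'\lambda_i''(Z-Z^2)_{ii}+\frac12\sum_{i,j}|Z_{ij}|^2(\lambda_i'-\lambda_j')(\lambda_i''-\lambda_j''),
$$

which is nonnegative. Integration gives

$$
h(\lambda')+h(\lambda'')\le h(\lambda)+h(0). \tag{11}
$$

The expansion of $\det(I+X)$ into principal minors yields

$$
\lambda'(T)+\log\det Q_T\le h(\lambda').
$$

Since $2^{-\lambda'/2}\Psi2^{-\lambda'/2}\preceq I+X(\lambda'')$, we also have

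$$
-\lambda'(U^c)+\log\det\Psi_{U^c}\le h(\lambda'').
$$

Jacobi's identity gives $\log\det(\Psi^{-1})_U=\log\det\Psi_{U^c}-h(\lambda)$. Adding the two inequalities and using (10) and (11), we obtain

$$
\Delta(T,U)+\log\det Q_T+\log\det(\Psi^{-1})_U\le h(0).
$$

Finally, $h(0)=\log\det(I+Q)\le N$ by the arithmetic-geometric mean inequality. ∎

## Appendix B: Proof of Lemma 2

Fix $s\ge0$. Because both lists are sorted, the number of conflicting modes in $I_s$ that have no partner in $I_s$ is

$$
\big(|T\cap U\cap I_s|-|I_s\setminus(T\cup U)|\big)^+.
$$

This is the integrand of (2). Its integral over $s$ is $\sum_i\delta_i$.

The beams have disjoint supports and entries of modulus at most one. Hence $\operatorname{tr}VV^H\le N$.

For $i\ne i'$, the vector $f_i$ shares no coordinate with $f_{i'}$ or $v_{i'}$. The matrix $F^H(I+\Sigma VV^H\Sigma)F$ is therefore diagonal. If $i$ is paired with $j$, then $\|f_i\|^2\le2$ and

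$$
f_i^H\Sigma v_i=2^{-\delta_i/2}\sigma_i-\rho_i^2\sigma_j=0,
$$

since both terms equal $\min\{\sigma_i,\sigma_j\}$. If $i$ is conflicting and unpaired, then $\|f_i\|\le1$ and $|f_i^H\Sigma v_i|=2^{-\delta_i/2}\sigma_i\le1$. If $i\in U\setminus T$, then $f_i=e_i$ receives no interference. Every diagonal entry is thus at most 2. ∎

## Appendix C: Proof of Theorem 1

*Part 1.* Apply (3) to each cross link, and let $F_k$ be the resulting filter matrix of receiver $k$. By Lemma 2 and data processing,

$$
R_k\ge\log|p_k|^2-N,\qquad p_k=\det(F_k^HA_kV_k).
$$

If all phases are formally set to zero, then $|p_k|^2=2^{r_k}$. Each $p_k$ is affine in every phase of its own transmitter and in the conjugate of every phase of the interfering transmitter. These are at most $N$ phases in total.

We change the phases from zero to admissible values one at a time. For any $a,b\in\mathbb C$, at least three of the four admissible $z$ satisfy $|a+bz|\ge|a|/\sqrt2$. Indeed, the four points $a\bar z$ have mutual distances at least $\sqrt2|a|$, so at most one is closer than $|a|/\sqrt2$ to $-b$. Some $z$ therefore serves both affected links, and it reduces each $|p_k|^2$ by a factor of at most 2. At the end, $|p_k|^2\ge2^{r_k-N}$.

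*Part 2.* Let $W=\Psi_k^{-1}$ and $B=W^{1/2}A_kQ_k^{1/2}$. Then $2^{R_k}=\det(I+BB^H)$ is the sum of the squared moduli of all minors of $B$. Expand each minor by the Cauchy–Binet formula and apply Minkowski's inequality to this sum. This gives

$$
2^{R_k/2}\le\sum_{|T|=|U|}\big|\det(A_k)_{U,T}\big|\sqrt{\det(Q_k)_T\,\det W_U}.
$$

There are at most $4^N$ terms. Let $(T_k,U_k)$ index the largest one, and put

$$
\alpha_k=N-\log\det(Q_k)_{T_k},\qquad \beta_k=-\log\det(\Psi_k^{-1})_{U_k}.
$$

Then $R_k\le a_k+5N-\alpha_k-\beta_k$.

We have $\alpha_k\ge0$ because $\det(Q_k)_{T_k}\le\det(I+Q_k)\le2^N$, and $\beta_k\ge0$ because $\Psi_k\succeq I$. Lemma 1 gives $\alpha_k+\beta_{\bar k}\ge\Delta_k$. Hence there is $\tau_k\in[0,1]$ with $\tau_k\Delta_k\le\alpha_k$ and $(1-\tau_k)\Delta_k\le\beta_{\bar k}$. With these values, $R_k\le r_k+5N$. ∎

## Appendix D: Proof of Lemma 3

*1) Evaluating $G_L$.* If the eigenvalues of $L$ lie in $[1/\ell,\ell]$, so does every ratio $\det L_{S\cup\{e\}}/\det L_S$ with $e\notin S$. Clipping one coordinate of $y$ to $[-\log(\ell/\epsilon),\log(\ell/\epsilon)]$ therefore raises the objective in (7) by at most $\log(1+\epsilon)$. So (7) reduces to convex minimization over a box of polynomial size. It can be solved to any accuracy in polynomial time [25].

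Compute $y_k$ such that $Z_k=\det(I+2^{-y_k}L_k)$ satisfies $\log Z_k+w^Ty_k\le G_{L_k}(w)+1$. Define

$$
\pi_k(S)=\frac{2^{-y_k(S)}\det(L_k)_S}{Z_k},\qquad u=\mu_1y_1+\mu_2y_2-c,\qquad \omega(S)=2^{u(S)}\pi_1(S)\pi_2(S).
$$

Since $\pi_k(S)\le1$ and $\mu_k\le1$,

$$
\sum_k\mu_k\log\det(L_k)_S-c(S)\ge\sum_k\mu_k\log Z_k+\log\omega(S). \tag{12}
$$

*2) A good set exists.* We use the following theorem [19]. Let $p=\sum_Sp_Sz^S$ and $q=\sum_Sq_Sz^S$ be multi-affine real stable polynomials with nonnegative coefficients. Let $w\in[0,1]^n$ and $\operatorname{cap}_w(p)=\inf_{z>0}p(z)/\prod_ez_e^{w_e}$. Then

$$
\sum_Sp_Sq_S\ge\operatorname{cap}_w(p)\operatorname{cap}_w(q)\prod_ew_e^{w_e}(1-w_e)^{1-w_e}.
$$

For $M\succ0$, the polynomial $\det(I+\operatorname{diag}(z)M)$ is real stable. We may therefore take $p_S=2^{u(S)}\pi_1(S)$ and $q_S=\pi_2(S)$. The choice of $y_k$ gives $\log\operatorname{cap}_w(p)\ge u^Tw-1$ and $\log\operatorname{cap}_w(q)\ge-1$. The last product is at least $2^{-n}$, and there are $2^n$ sets. Hence

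$$
\max_S\log\omega(S)\ge u^Tw-2n-2. \tag{13}
$$

*3) Finding it.* Up to a constant factor, $\omega(S)=\det(M_1)_S\det(M_2)_S$, where $M_k\succ0$ is a diagonal rescaling of $L_k$. Let $m^*$ be the maximum of this product over $S$. Consider

$$
\phi(z,z')=\det\begin{pmatrix}I&-\operatorname{diag}(z)M_1\\ \operatorname{diag}(z')M_2&I\end{pmatrix}
=\sum_{|S|=|S'|}z^Sz'^{S'}\det(M_1)_{S,S'}\det(M_2)_{S',S}.
$$

For $M\succeq0$ we have $|\det M_{S,S'}|^2\le\det M_S\det M_{S'}$. The coefficient at $(S,S')$ is therefore bounded in modulus by the geometric mean of those at $(S,S)$ and $(S',S')$. In particular, the largest modulus is $m^*$.

Draw the $2n$ variables independently and uniformly from the unit circle. Repeated use of Jensen's formula, $\mathbb E\log|a+bz|=\log\max\{|a|,|b|\}$, gives $\mathbb E\log|\phi|\ge\log m^*$. Also, $|\phi|\le4^nm^*$. By Markov's inequality, $|\phi|\ge m^*/2$ with probability at least $1/(2n+1)$. Keep the best of $O(n)$ trials. Rounding the variables to $O(n)$ bits leaves $|\phi|\ge m^*/4$.

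Now write $\phi=\phi_0+z_1\phi_1$, and keep the part that has the larger modulus at the chosen point. Repeat this for all $2n$ variables. Each part is again a determinant, because each variable occurs in only one row. Every step loses a factor of at most 2, so we end at a coefficient $(S,S')$ of modulus at least $4^{-n-1}m^*$.

One of $S$ and $S'$ therefore has $\log\omega\ge u^Tw-4n-4$, by (13). Insert this in (12) and use $\log Z_k+w^Ty_k\ge G_{L_k}(w)$. ∎

## Appendix E: Proof of Theorem 2

Let $\Lambda=\lceil4N\log(2+\max_k\|A_k\|^2)\rceil$, which bounds all rates per symbol. If $\mu_0<1/\Lambda$, water-filling for the link of larger weight is within one bit of optimal. Assume $\mu_0\ge1/\Lambda$, and take $\eta=2^{-\Lambda(\Lambda+18N+8)}$.

For transmit modes $T$ and receive modes $B$, the Gram determinant of the vectors $A_ke_i$, $i\in T$, and $e_j$, $j\in B$, equals

$$
\sum_{U\subseteq B^c,\ |U|=|T|}\big|\det(A_k)_{U,T}\big|^2. \tag{14}
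$$

*1) Upper bound.* An extension over $m$ symbols is a channel of the form in Section II, with $mN$ modes and block diagonal matrices. By Theorem 1, $m$ times its weighted sum rate is at most $J+5mN$ for some mode sets of the extension.

A nonzero minor of its direct channel is a product of $m$ minors of $A_k$. Let $t_k$ and $b_k$ be the averages, over the $m$ blocks, of the indicator vectors of $T_k$ and $U_k^c$. Apply (8) to a uniformly random block and use (14). This gives $a_k\le mG_{\Gamma_k}(t_k,b_k)$. Also, $\Delta_k=m\widetilde\Delta_k(t_k,b_{\bar k})$. The weighted sum rate is therefore at most $\Phi+5N$.

Improper signals are covered by the augmented channel, which adds a complex conjugate copy of each block and doubles both power and rates. Conjugation changes neither the singular values nor the moduli of the minors.

*2) Reduction to $4N$ elements.* Solve (9) to within one bit by the ellipsoid method [25], evaluating $G$ as in Appendix D. For transmitter $k$, let $\lambda_i=(\log\sigma_{k,i}^2)^+$ and $\lambda_0=0$.

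A *plan* is an array $w_{ij}\ge0$, $i\in[N]$, $j\in\{0\}\cup[N]$, with $\sum_jw_{ij}=t_{k,i}$ and $\sum_iw_{ij}\le b_{\bar k,j}$ for $j\ge1$. Its cost is $\sum w_{ij}(\lambda_i-\lambda_j)^+$. This is the integral over $s\ge0$ of the mass that leaves $I_s$. Every plan therefore costs at least $\widetilde\Delta_k(t_k,b_{\bar k})$.

Equality holds for the plan that matches both masses in order of decreasing gain and sends any remainder to $0$. This plan has at most $2N$ positive entries, since each entry exhausts a row or a column.

Let $E$ be the set of positive entries $e=(k,i,j)$ in the two plans, so that $n=|E|\le4N$. Let $w_e$ be the value of the entry and $c_e=\mu_0(\lambda_i-\lambda_j)^+$. For link $k$, associate a vector with each element of $E$:

- $A_ke_i$ with $(k,i,j)$;
- $e_j$ with $(\bar k,i,j)$ when $j\ge1$;
- a new unit vector, orthogonal to all the others, with $(\bar k,i,0)$.

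Let $L_k$ be the Gram matrix of these vectors plus $\eta I$. We claim that

$$
G_{L_k}(w)\ge G_{\Gamma_k}(t_k,b_k)-2N-1. \tag{15}
$$

To see this, take the optimal random set $(T,B)$ in (8) for $\Gamma_k$. Its entropy is at most $2N$. Replace each $i\in T$ by one element $(k,i,j)$, with probabilities $w_e/t_{k,i}$. Replace each $j\in B$ by one element $(\bar k,i,j)$, with probabilities $w_e/b_{k,j}$, and drop it with the remaining probability. Add each $(\bar k,i,0)$ independently with probability $w_e$.

The new set has marginals $w$. Dropping an element reduces the determinant by a factor of at most $1+\eta$, and adding an orthogonal one does not reduce it. Since $N\log(1+\eta)\le1$, (15) follows from (8).

*3) Rounding.* By Lemma 3 and (15), we find $S\subseteq E$ with

$$
\sum_k\mu_k\log\det(L_k)_S-c(S)\ge\Phi-18N-6. \tag{16}
$$

We have $\Phi\ge0$, $c\ge0$ and $\det(L_k)_S\le2^\Lambda$. Hence $\log\det(L_k)_S\ge-\Lambda(\Lambda+18N+6)$. Removing $\eta I$ lowers this determinant by at most $\eta2^\Lambda$, which is at most half of it. So (16) holds for the pure Gram matrices with a further loss of one bit.

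In particular, these Gram matrices are nonsingular on $S$. The elements of $S$ thus use distinct transmit modes $T_k$ and distinct receive modes $B_k$, and the Gram determinant for link $k$ is (14) with $(T,B)=(T_k,B_k)$.

Starting from $(A_k)_{B_k^c,T_k}$, delete rows one at a time until the matrix is square. With $m$ rows and $d$ columns, the Cauchy–Binet formula shows that some deletion keeps a fraction $(m-d)/m$ of the Gram determinant. The total loss is a binomial coefficient, which is at most $2^N$. Let $U_k$ be the remaining rows.

Since $B_k\subseteq U_k^c$, the set $S$ defines integer plans for these mode sets. Hence $\mu_0(\Delta_1+\Delta_2)\le c(S)$, and $J\ge\Phi-19N-7$. The construction in Appendix C then achieves a weighted sum rate of at least $\Phi-21N-7$. By step 1, the gap is at most $26N+7$.

Singular vectors, powers and logarithms are computed to polynomially many bits. The rates per symbol are Lipschitz in the channels and covariance matrices, with constants of polynomial bit length, so this costs at most one more bit. ∎

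## Appendix F: Proof of Theorem 3

By [26], there are constants $\epsilon>0$ and $b$ for which the following is NP-hard. The input is a three-dimensional matching instance with parts of size $q$, in which every element lies in at most $b$ triples. The task is to distinguish instances with a perfect matching (YES) from those in which every matching has at most $(1-\epsilon)q$ triples (NO). We may assume that there are at least $q$ triples.

*1) A determinant gap.* Let $d=3q$. For each triple, form three unit vectors in $\mathbb R^d$ by placing the columns of the orthogonal matrix

$$
\frac13\begin{pmatrix}1&2&2\\2&1&-2\\2&-2&1\end{pmatrix}
$$

on its three elements, ordered by part. Collect these vectors in $C\in\mathbb Q^{d\times N}$, where $d\le N\le bd$. In the YES case, $C$ has $d$ orthonormal columns.

Columns from distinct intersecting triples have inner product at least $1/9$ in modulus. Any $d$ distinct columns come from at least $q$ triples. In the NO case, these triples contain at least $\epsilon q/2$ disjoint pairs of intersecting triples. Otherwise, deleting a maximal family of such pairs would leave too large a matching. By Fischer's inequality, every squared $d\times d$ minor of $C$ is then at most $D=(80/81)^{\epsilon q/2}$. Note that $D\ge2^{-d}$.

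*2) The channel.* For an integer constant $\gamma\ge2$, let $\Theta=\operatorname{diag}(\gamma,\dots,\gamma^N)$, $\kappa=d\,4^d$ and $\kappa'=2N\kappa\gamma^{2N}$. Set

$$
A_1=\kappa C\Theta,\qquad\Sigma_1=\kappa\Theta^2,\qquad A_2=\kappa'I,\qquad\Sigma_2=0,
$$

with $A_1$ padded by zero rows. Every feasible $Q_1$ has $\Psi_2\preceq(\kappa'^2/N)I$. Hence the maximum of $R_2$ over $Q_2$ exceeds $N\log\kappa'^2-\log\det\Psi_2$ by an amount between 0 and 2. It remains to estimate the maximum of

$$
Y=2R_1-\log\det\Psi_2 .
$$

Put $Y_0=d\log(\kappa^2N/d)$. In the YES case, sending power $N/d$ on the modes of $d$ orthonormal columns gives $Y\ge Y_0-1$.

*3) The NO case.* We use a discrete form of Carlson's inequality:

$$
\|\Theta v\|_1^2\le\theta\,\|v\|\,\|\Theta^2v\|,\qquad\theta=1+6/\gamma. \tag{17}
$$

To prove it, let $t^2=\|\Theta^2v\|/\|v\|$ and apply the Cauchy–Schwarz inequality with weights $t^2+\gamma^{4s}/t^2$. This bounds the left side by

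$$
2\|v\|\,\|\Theta^2v\|\sum_s\big(t^2\gamma^{-2s}+t^{-2}\gamma^{2s}\big)^{-1}.
$$

The largest term of the sum is at most $1/2$, and the others total at most $3/\gamma$.

Replace $Q_1$ by $Q_1^{1/2}\Pi Q_1^{1/2}$, where $\Pi$ projects onto the row space of $A_1Q_1^{1/2}$. This does not decrease $Y$. We can then write $Q_1=\sum_{i=1}^dv_iv_i^H$ with orthogonal vectors $\Theta^2v_i$, so that

$$
\det\Psi_2=\prod_i\big(1+\kappa^2\|\Theta^2v_i\|^2\big).
$$

Let $m_i=\max\{4^d,\kappa^2\|\Theta v_i\|_1^2\}$. Expand $2^{R_1}$ into the Gram determinants of subsets of the vectors $A_1v_i$. By multilinearity, the full set contributes at most $D\prod_im_i$. By Hadamard's inequality, the proper subsets together contribute at most $2^{-d}\prod_im_i$. Thus $2^{R_1}\le2D\prod_im_i$.

By (17) and the choice of $\kappa$,

$$
\frac{m_i^2}{1+\kappa^2\|\Theta^2v_i\|^2}\le\theta^2\kappa^2\big(\|v_i\|^2+1/d\big).
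$$

The arithmetic-geometric mean inequality gives $\prod_i(\|v_i\|^2+1/d)\le e\,(N/d)^d$. Therefore

$$
Y\le Y_0+2\log D+2d\log\theta+4 .
$$

For a sufficiently large constant $\gamma$, the two cases differ by $\Omega(q)=\Omega(N)$. All entries have $O(N)$ bits. ∎

## Appendix G: Proof of Theorem 4

Take a three-dimensional matching instance with parts of size $d$ and $N$ triples. We may assume $N=2d$: if there are fewer triples, repeat some, and if there are more, add $N-2d$ disjoint triples on new elements.

Let $C_k\in\{0,1\}^{d\times N}$ be the incidence matrix of part $k$, and let $B$ be the $d\times N$ Vandermonde matrix with nodes $1,\dots,N$. The channel from transmitter $\ell$ to receiver $k$ is $\sqrt P\,H_{\ell k}$, where

$$
H_{kk}=B^TC_k,\qquad H_{31}=M=\operatorname{diag}(1,\dots,N),
$$

and the other five cross matrices equal $I$. For $|S|=d$, all three matrices $(H_{kk})_{S^c,S}$ are nonsingular exactly when $S$ is a perfect matching. In that case, transmitting on $S$ and receiving on $S^c$ gives a sum rate of at least $3d\log P$.

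Conversely, suppose that some strategy has a sum rate of at least $3d\log P-3g(N)$. Write $x\lesssim y$ if $x\le2^{h(N)}y$ for a polynomial $h$ that does not depend on $P$. We take $\log P$ to be a sufficiently large polynomial in $N$.

The direct channels have rank at most $d$, so $2^{R_k}\lesssim P^d$. It follows that $2^{R_k}\gtrsim P^d$ for every $k$, and that the $d$ largest eigenvalues of $Q_k$ are $\gtrsim1$. Let $\Pi_k$ project onto the corresponding eigenvectors.

The interference-plus-noise covariance $\Psi_k$ then has $d$ eigenvalues $\gtrsim P$. Let $\Pi_k'$ project onto the eigenvectors of its $d$ largest eigenvalues. Since $2^{R_k}\det\Psi_k\lesssim P^N$, its other $d$ eigenvalues are $\lesssim1$. Hence, for $\ell\ne k$,

$$
\big\|Q_\ell^{1/2}H_{\ell k}(I-\Pi_k')\big\|\lesssim P^{-1/2},\qquad
\big\|\Pi_\ell H_{\ell k}(I-\Pi_k')\big\|\lesssim P^{-1/2}. \tag{18}
$$

On an identity link, (18) gives $\|\Pi_\ell-\Pi_k'\|\lesssim P^{-1/2}$, because both projectors have rank $d$. The five identity links connect all six projectors, so all are this close to $\Pi=\Pi_1$. The sixth link then gives $\|M\Pi-\Pi M\|\lesssim P^{-1/2}$.

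The entries of this commutator are $(i-j)\Pi_{ij}$. So $\Pi$ is at distance $\lesssim P^{-1/2}$ from a diagonal matrix, and hence from the coordinate projector of a set $S$ with $|S|=d$. Every transmitter has an identity link. By (18), $\|Q_\ell^{1/2}u\|\lesssim P^{-1/2}\|u\|$ for every $\ell$ and every $u$ supported on $S^c$.

Suppose that $(H_{kk})_{S^c,S}$ is singular. Then there is a unit vector $u$ supported on $S^c$ for which $H_{kk}^Hu$ is also supported on $S^c$. The diagonal cross matrices preserve this support as well. The total received covariance at receiver $k$ therefore has an eigenvalue $\lesssim1$. This gives $2^{R_k}\lesssim P^{N-1}/P^d=P^{d-1}$, a contradiction.

Hence $S$ is a perfect matching. An approximation to within $g(N)$ would therefore decide three-dimensional matching. ∎
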